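\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\parskip\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cp}{\mathrm{Cap}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf A short proof of the strong law for the capacity of the
four-dimensional Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong law of large numbers of Asselah, Schapira
and Sousi for the Newtonian capacity of the Wiener sausage in $\R^4$. The upper
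and lower bounds both follow from a single first moment estimate. The proof also
shows that the limiting constant is $2\pi^2$, and not $4\pi^2$ as stated in
their preprint.
\newline
MSC 2020 \emph{subject classifications.} Primary 60F15, 60J45, 60J65.
\end{abstract}

\section{Introduction}

Let $(\beta_s,s\ge 0)$ be a standard Brownian motion in $\R^4$. Its Wiener
sausage of radius $r>0$ between times $s$ and $t$ is the compact set
\[
W_r[s,t]=\bigcup_{s\le u\le t}\B(\beta_u,r),
\]
where $\B(x,r)$ is the closed Euclidean ball of centre $x$ and radius $r$. We
write $\bP_x$ and $\bE_x$ when $\beta_0=x$, and drop the index when $x=0$. With
$G(x)=1/(2\pi^2\|x\|^2)$ the Green's function and $H_A$ the hitting time of a
compact set $A$, the Newtonian capacity of $A$ is
\begin{equation}\label{cap.def}
\cp(A)=\lim_{\|x\|\to\infty}\frac{\bP_x(H_A<\infty)}{G(x)}.
\end{equation}
These are the conventions of Asselah, Schapira and Sousi \cite{ASS}. The purpose
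of this note is to give a short and self-contained proof of their law of large
numbers, with a corrected constant.

\begin{theorem}\label{theo.main}
For every $r>0$,
\begin{equation}\label{SLLN}
\lim_{t\to\infty}\ \frac{\log t}{t}\,\cp(W_r[0,t])\ =\ 2\pi^2,
\end{equation}
where the convergence holds almost surely and in $L^p$ for every
$p\in[1,\infty)$.
\end{theorem}

\begin{remark}\label{rem.constant}
Throughout, \cite{ASS} refers to the arXiv version of November 2016. The limit is
stated there as $4\pi^2$, and Theorem~\ref{theo.main} shows that this value is
incorrect. The factor two arises in \cite[Section~3.2]{ASS}. There a second
Brownian motion first hits a discretised sausage at time $\tau$, in the ball of
index $\sigma$, and the formula for
$\bE_{0,z}[R^\delta[0,t]\mid\mathcal G_\tau]$ counts its subsequent visits only
to the balls of index $j\ge\sigma$. However, it can also visit those of index
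$j<\sigma$. The omitted terms correspond to the first integral in \eqref{split}
below, which contributes as much as the last one.

As a consistency check, not used in the proof, the constant for simple random
walk on $\mathbb Z^4$ is $\pi^2/8$, see \cite{ASSrw}. One unit of Brownian time
corresponds to four steps, and the discrete Green's function is asymptotic to
$4G$. This predicts $16\cdot\pi^2/8=2\pi^2$. For the process with generator
$\Delta$ and its associated capacity, as in \cite{BBH26}, the limit in
\eqref{SLLN} becomes $8\pi^2$.
\end{remark}

The question goes back to the work of van den Berg, Bolthausen and den Hollander
\cite{BBH18} on torsional rigidity. The proof in \cite{ASS} first finds the
asymptotics of the mean, by adapting an argument of Lawler \cite{Law82} to a
discretised path. It then proves concentration, using an upward large deviation
bound, intersection estimates for two and three Brownian motions, and second
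moments of the cross-terms in a dyadic decomposition. For random walk, the weak
law of Chang \cite{Chang} and the strong law of \cite{ASSrw} also treat the mean
and the concentration separately.

None of these steps is needed here. We obtain directly the following bound, which
is centred at the limit and covers both tails. Set
\[
X_t=\frac{\log t}{2\pi^2\,t}\,\cp(W_1[0,t]).
\]

\begin{proposition}\label{prop.dev}
There is a constant $C$ such that for all $\epsilon\in(0,1)$ and all integers
$n\ge2$,
\[
\bP\big(|X_n-1|\ge\epsilon\big)\ \le\ C\,\epsilon^{-2}\,n^{-\epsilon^2/16}.
\]
\end{proposition}

Our starting point is an exact identity. If $\mu_n$ is the equilibrium measure of
$W_1[0,n]$, whose total mass is the capacity, then
\begin{equation}\label{identity}
\int U_n\,d\mu_n=2\pi^2n,\qquad\text{where}\qquad
U_n(y)=\int_0^n\frac{ds}{\|\beta_s-y\|^2}.
\end{equation}
So we have to show that $U_n$ is close to $\log n$ where $\mu_n$ has its mass.
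Although $\mu_n$ depends on the whole path in a complicated way, it is dominated
by the sum of the equilibrium measures of the pieces $W_1[i-1,i]$. Seen from one
such piece, the past and the future are independent Brownian motions, and It\^o's
formula bounds the exponential moments of $U_n$. The domination loses a factor of
order $\log n$, while the exponential moments gain a power of $n$.

The ingredients are known. Summing the equilibrium identity along the path, and
using that sums of Green's functions are concentrated, is Lawler's method for
random walks \cite{Law82}, \cite[Chapter~3]{Law91}; it is applied to discrete
sausages in \cite[Section~6]{AOSS}. Closest to our use of \eqref{identity} are
Erhard and Poisat \cite[Section~5.3.2]{EP} for the Wiener sausage, and Dembo and
Okada \cite[Section~2]{DO} on the lattice, who bound capacities through extreme
values of such potentials. Pemantle, Peres and Shapiro \cite{PPS} had earlier
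used the occupation measure to estimate capacities up to constants. Finally,
$U_n(y)$ is a Bessel clock, whose law of large numbers and large deviations are
proved by Yor and Zani \cite{YZ}, and the martingale in Lemma~\ref{lem.clock} is
classical. What we add is the estimate of exponential moments \emph{under the
equilibrium measure}. It removes the need to control the potential uniformly on
the sausage, or to separate good times from bad ones.

Section~\ref{sec.prelim} proves the two standard lemmas that we use.
Section~\ref{sec.potential} contains the main estimate and the proof of
Proposition~\ref{prop.dev}, from which Theorem~\ref{theo.main} is deduced in
Section~\ref{sec.final}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation and a Bessel estimate}

The letter $C$ stands for an absolute constant, which may change from line to
line. Let $p_u(x)=(2\pi u)^{-2}e^{-\|x\|^2/(2u)}$, so that
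$G=\int_0^\infty p_u\,du$. By the semigroup property,
\begin{equation}\label{inverse}
\bE_x\big[\|\beta_s\|^{-2}\big]=2\pi^2\int_s^\infty p_u(x)\,du\ \le\
\min\Big(\frac1{\|x\|^2},\frac1{2s}\Big).
\end{equation}

\begin{lemma}\label{lem.clock}
Let $D_s=\int_0^s\|\beta_u\|^{-2}\,du$. For all $\|x\|\ge1$, $s\ge0$ and
$\theta\in[-1,1]$,
\[
\bE_x\big[e^{-(\theta+\theta^2)D_s}\big]\ \le\ 2\|x\|\,(1+s)^{-\theta/2}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
On $\R^4\setminus\{0\}$ we have
$\frac12\Delta\|y\|^{2\theta}=2(\theta+\theta^2)\|y\|^{2\theta-2}$, and almost
surely $\beta$ never visits the origin. By It\^o's formula,
\[
M_s=\big(\|\beta_s\|/\|x\|\big)^{2\theta}\,e^{-2(\theta+\theta^2)D_s}
\]
is a positive local martingale, so $\bE_x[M_s]\le1$. With
$Y=\|\beta_s\|^2/(\|x\|^2(1+s))$, the Cauchy--Schwarz inequality gives
\[
(1+s)^{\theta/2}\,\bE_x\big[e^{-(\theta+\theta^2)D_s}\big]
=\bE_x\big[M_s^{1/2}\,Y^{-\theta/2}\big]\ \le\ \bE_x\big[Y^{-\theta}\big]^{1/2}.
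\]
Now $\bE_x[Y]\le4$, since $\bE_x[\|\beta_s\|^2]=\|x\|^2+4s$, and
$\bE_x[Y^{-1}]\le\frac32\|x\|^2$ by \eqref{inverse}. By convexity in $\theta$, it
follows that $\bE_x[Y^{-\theta}]\le4\|x\|^2$ for all $\theta\in[-1,1]$.
\end{proof}

\subsection{On the equilibrium measure}

The equilibrium measure of a compact set $A$ is its hitting distribution from
infinity, normalised as in \eqref{cap.def}:
\begin{equation}\label{eq.def}
e_A(\cdot)=\lim_{\|x\|\to\infty}
\frac{\bP_x(H_A<\infty,\ \beta_{H_A}\in\cdot\,)}{G(x)}.
\end{equation}
Let us recall why this limit exists. Take $R$ with $A\subset\B(0,R)$, and let
$\lambda_R$ be the uniform probability measure on $\partial\B(0,R)$. By Poisson's
formula \cite[Chapter~3]{MP}, the hitting distribution of this sphere from an
exterior point $x$ has density $R^2(\|x\|^2-R^2)/\|x-z\|^4$ with respect to
$\lambda_R(dz)$. After division by $G(x)$, the density tends to $2\pi^2R^2$,
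uniformly in $z$. By the strong Markov property, \eqref{eq.def} therefore
converges in total variation, and
\[
e_A(\cdot)=2\pi^2R^2\int\bP_z(H_A<\infty,\ \beta_{H_A}\in\cdot\,)\,\lambda_R(dz).
\]
This formula also shows that $\cp(\B(0,R))=2\pi^2R^2$, and that the equilibrium
measure of a sausage is a measurable function of the path. It is immediate from
\eqref{eq.def} that $e_A$ is carried by $\partial A$, has total mass $\cp(A)$,
and is translated when $A$ is translated.

\begin{lemma}\label{lem.eq}
Let $A$ and $B$ be compact subsets of $\R^4$. Then
\begin{enumerate}
\item[(i)] $\int G(y-z)\,e_A(dy)=1$ for every $z$ in the interior of $A$;
\item[(ii)] $e_{A\cup B}\le e_A+e_B$, as measures.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
(i) For $x\notin A$, the process $G(\beta_{s\wedge H_A}-z)$ is a bounded
martingale under $\bP_x$. By transience it tends to zero on $\{H_A=\infty\}$, so
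\[
G(x-z)=\bE_x\big[G(\beta_{H_A}-z);\ H_A<\infty\big].
\]
Divide by $G(x)$ and let $\|x\|\to\infty$.

(ii) Since $H_{A\cup B}=H_A\wedge H_B$, a path which first hits $A\cup B$ in a
Borel set $F$ either first hits $A$ in $F$, or first hits $B$ in $F$. Now use
\eqref{eq.def}.
\end{proof}

Every point $\beta_s$ with $s\le n$ is interior to $W_1[0,n]$. Applying (i) with
$z=\beta_s$ and integrating over $s\in[0,n]$ proves \eqref{identity}.

\section{On the Potential of the Path}\label{sec.potential}

\subsection{The main estimate}

Recall that $\mu_n=e_{W_1[0,n]}$, and that $U_n$ is defined in \eqref{identity}.
In the next statement, positive values of $\theta$ will give the upper bound on
the capacity, and negative values the lower bound.

\begin{proposition}\label{prop.main}
For all integers $n\ge1$ and all $\theta\in[-\frac12,\frac12]$,
\[
\bE\Big[\int e^{-(\theta+\theta^2)U_n}\,d\mu_n\Big]\ \le\ C\,n^{1-\theta}.
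\]
\end{proposition}

\begin{proof}[\bf Proof]
Let $\nu_i$ be the equilibrium measure of $W_1[i-1,i]$. By
Lemma~\ref{lem.eq}(ii),
\begin{equation}\label{domination}
\mu_n\ \le\ \nu_1+\dots+\nu_n.
\end{equation}
Fix $i\in\{1,\dots,n\}$, and cut the path into three independent Brownian motions
started at the origin:
\[
\beta^-_u=\beta_{i-1-u}-\beta_{i-1},\qquad
\omega_u=\beta_{i-1+u}-\beta_{i-1},\qquad
\beta^+_u=\beta_{i+u}-\beta_i,
\]
with respective durations $i-1$, $1$ and $n-i$. The variable
$\rho=1+\operatorname{diam}(\omega[0,1])$ has finite moments of all orders, by the
reflection principle, and its law does not depend on $i$ or $n$.

Let $\nu$ be the equilibrium measure of the sausage of radius one around
$\omega$. It is a function of $\omega$ alone, and $\nu_i$ is its translate by
$\beta_{i-1}$. This sausage is contained in $\B(0,\rho)$, and its boundary points
are at distance exactly one from $\omega[0,1]$. Hence
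\begin{equation}\label{piece}
\nu(\R^4)\le2\pi^2\rho^2,\qquad\text{and}\qquad
1\le\|\omega_u-y\|\le\rho\quad\text{for }u\in[0,1],\ y\in\operatorname{supp}\nu.
\end{equation}
Condition on $\omega$, fix $y\in\operatorname{supp}\nu$, and write
\begin{equation}\label{split}
U_n(\beta_{i-1}+y)=\int_0^{i-1}\!\frac{du}{\|\beta^-_u-y\|^2}
+\int_0^1\!\frac{du}{\|\omega_u-y\|^2}
+\int_0^{n-i}\!\frac{du}{\|\beta^+_u+\omega_1-y\|^2}.
\end{equation}
By \eqref{piece}, the middle term lies in $[0,1]$. The other two are
conditionally independent, with the laws of $D_{i-1}$ under $\bP_{-y}$ and of
$D_{n-i}$ under $\bP_{\omega_1-y}$. Both starting points have norm in $[1,\rho]$,
again by \eqref{piece}. Since $\theta+\theta^2\ge-\frac14$, two applications of
Lemma~\ref{lem.clock} give
\[
\bE\big[e^{-(\theta+\theta^2)U_n(\beta_{i-1}+y)}\,\big|\,\omega\big]\ \le\
4e^{1/4}\rho^2\ i^{-\theta/2}\,(n+1-i)^{-\theta/2}.
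\]
Integrating against $\nu(dy)$ and then taking the expectation over $\omega$, we
get
\[
\bE\Big[\int e^{-(\theta+\theta^2)U_n}\,d\nu_i\Big]\ \le\
8\pi^2e^{1/4}\,\bE[\rho^4]\ i^{-\theta/2}\,(n+1-i)^{-\theta/2}.
\]
By \eqref{domination} it remains to sum over $i$. The Cauchy--Schwarz inequality
and $|\theta|\le\frac12$ yield
\[
\sum_{i=1}^n i^{-\theta/2}(n+1-i)^{-\theta/2}\ \le\ \sum_{i=1}^n i^{-\theta}
\ \le\ 2n^{1-\theta}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop.dev}}

For $|\theta|\le\frac12$, set
\[
V_\theta=(\theta-\theta^2)\log n-(\theta+\theta^2)U_n,\qquad
Z_\theta=\frac1{2\pi^2n}\int e^{V_\theta}\,d\mu_n.
\]
Then $Z_\theta\ge0$, and $\bE[Z_\theta]\le Cn^{-\theta^2}$ by
Proposition~\ref{prop.main}. On the other hand, the inequality $e^v\ge v$ and the
identity \eqref{identity} give
\[
Z_\theta\ \ge\ (\theta-\theta^2)X_n-(\theta+\theta^2)
\ =\ \theta(X_n-1)-\theta^2(X_n+1).
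\]
Suppose that $|X_n-1|\ge\epsilon$. Then
$X_n+1\le|X_n-1|+2\le3|X_n-1|/\epsilon$, and so
\[
\max\big(Z_{\epsilon/4},Z_{-\epsilon/4}\big)\ \ge\
\Big(\frac\epsilon4-\frac{3\epsilon}{16}\Big)|X_n-1|\ \ge\ \frac{\epsilon^2}{16}.
\]
Markov's inequality, applied to $Z_{\epsilon/4}+Z_{-\epsilon/4}$, finishes the
proof. \qed

\section{Proof of Theorem~\ref{theo.main}}\label{sec.final}

\paragraph{Reductions.}
The set $r^{-1}W_r[0,t]$ is the sausage of radius one, up to time $t/r^2$, of the
Brownian motion $(r^{-1}\beta_{r^2s},s\ge0)$. Since $\cp(rA)=r^2\cp(A)$, we may
assume that $r=1$, and we have to show that $X_t\to1$. Moreover, as the capacity
is monotone,
\begin{equation}\label{sandwich}
\frac mn\,X_m\ \le\ X_t\ \le\ \frac nm\,X_n\qquad\text{whenever }2\le m\le t\le n.
\end{equation}

\paragraph{Almost sure convergence.}
Let $n_k=\lceil e^{\sqrt k}\rceil$. For each $\epsilon\in(0,1)$, the bound of
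Proposition~\ref{prop.dev} is summable along $(n_k)$. By the Borel--Cantelli
lemma, $X_{n_k}\to1$ almost surely. Since $n_{k+1}/n_k\to1$, \eqref{sandwich}
shows that $X_t\to1$ almost surely.

\paragraph{Convergence in $L^p$.}
Take total masses in \eqref{domination}. By \eqref{piece} and Minkowski's
inequality, $\|X_n\|_{L^{2p}}\le K_p\log n$, where
$K_p=\|\rho^2\|_{L^{2p}}<\infty$. Hence, by the Cauchy--Schwarz inequality, for
every $\epsilon\in(0,1)$,
\[
\bE\big[|X_n-1|^p\big]\ \le\ \epsilon^p+(1+K_p\log n)^p\,
\bP\big(|X_n-1|\ge\epsilon\big)^{1/2}.
\]
The last term tends to zero by Proposition~\ref{prop.dev}. Thus $X_n\to1$ in
$L^p$ along the integers, and \eqref{sandwich} with $m=\lfloor t\rfloor$ and
$n=m+1$ extends this to real $t$. \qed

\begin{thebibliography}{99}

\bibitem{AOSS}
A.~Asselah, I.~Okada, B.~Schapira and P.~Sousi.
Branching random walks and Minkowski sum of random walks.
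arXiv:2308.12948.

\bibitem{ASS}
A.~Asselah, B.~Schapira and P.~Sousi.
Strong law of large numbers for the capacity of the Wiener sausage in dimension
four. arXiv:1611.04576, November 2016. A revised version appeared in
{\em Probab. Theory Related Fields}, 173:813--858, 2019.

\bibitem{ASSrw}
A.~Asselah, B.~Schapira and P.~Sousi.
Capacity of the range of random walk on $\mathbb Z^4$.
{\em Ann. Probab.}, 47:1447--1497, 2019.

\bibitem{BBH18}
M.~van den Berg, E.~Bolthausen and F.~den Hollander.
Torsional rigidity for regions with a Brownian boundary.
arXiv:1604.07007.

\bibitem{BBH26}
M.~van den Berg, E.~Bolthausen and F.~den Hollander.
Large deviations for the capacity of the Wiener sausage.
arXiv:2612.27033.

\bibitem{Chang}
Y.~Chang.
Two observations on the capacity of the range of simple random walks on
$\mathbb Z^3$ and $\mathbb Z^4$.
{\em Electron. Commun. Probab.}, 22, no.~25, 2017.

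\bibitem{DO}
A.~Dembo and I.~Okada.
Capacity of the range of random walk: the law of the iterated logarithm.
arXiv:2208.02184.

\bibitem{EP}
D.~Erhard and J.~Poisat.
Asymptotics of the critical time in Wiener sausage percolation with a small
radius. {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 13:417--445, 2016.
arXiv:1503.01712.

\bibitem{Law82}
G.~F. Lawler.
The probability of intersection of independent random walks in four dimensions.
{\em Comm. Math. Phys.}, 86:539--554, 1982.

\bibitem{Law91}
G.~F. Lawler.
{\em Intersections of Random Walks}. Birkh\"auser, Boston, 1991.

\bibitem{MP}
P.~M\"orters and Y.~Peres.
{\em Brownian Motion}. Cambridge University Press, 2010.

\bibitem{PPS}
R.~Pemantle, Y.~Peres and J.~W. Shapiro.
The trace of spatial Brownian motion is capacity-equivalent to the unit square.
{\em Probab. Theory Related Fields}, 106:379--399, 1996.

\bibitem{YZ}
M.~Yor and M.~Zani.
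Large deviations for the Bessel clock.
{\em Bernoulli}, 7:351--362, 2001.

\end{thebibliography}

\end{document}
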